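# The isomorphism problem for finitely presented MV-algebras is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether two finite presentations define isomorphic MV-algebras. Equivalently, the isomorphism problem for finitely presented unital abelian ℓ-groups and the $\mathbb Z$-homeomorphism problem for rational polyhedra are undecidable. This solves a problem of Mundici. Four generators suffice. Moreover, *every* finitely presented MV-algebra whose maximal spectrum has dimension at least five is unrecognizable, and freeness is undecidable.

## 1. Introduction

A *rational polyhedron* is a finite union of simplices with rational vertices in some $\mathbb R^n$. A *$\mathbb Z$-map* is a continuous piecewise affine map with finitely many pieces, each with integer coefficients. A *$\mathbb Z$-homeomorphism* is a bijective $\mathbb Z$-map whose inverse is a $\mathbb Z$-map. We write $P\cong_{\mathbb Z}Q$ when one exists.

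Let $\mathcal M(P)$ be the MV-algebra of $\mathbb Z$-maps $P\to[0,1]$. The MV-algebras finitely presented on $n$ generators are, up to isomorphism, the $\mathcal M(P)$ with $P\subseteq[0,1]^n$ a rational polyhedron. A presentation is computable from $P$, and the maximal spectrum is $P$. The free algebra on $n$ generators is $\mathcal M([0,1]^n)$. Finally,
$$\mathcal M(P)\cong\mathcal M(Q)\iff P\cong_{\mathbb Z}Q .$$
See [Mu11, Chapters 3 and 6] and [MS].

In dimension zero this is the duality between finite MV-algebras and finite multisets. Abbadini and Spada [AS] used its extension to locally finite algebras to answer one of Mundici's problems. We address the basic classification question in positive dimension: is isomorphism decidable?

### Previous results

Markov proved that the homeomorphism problem for manifolds of dimension at least four is undecidable. S. P. Novikov proved that spheres of dimension at least five are unrecognizable; see [FHK] for both. Using Baker–Beynon duality, Glass and Madden [GM] deduced that isomorphism and freeness are undecidable for finitely presented abelian ℓ-groups *without* a distinguished unit.

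That deduction fails in the presence of a unit. A $\mathbb Z$-homeomorphism preserves rational volume and the number of points of each denominator, so PL homeomorphic polyhedra are usually not $\mathbb Z$-homeomorphic.

For MV-algebras, isomorphism is decidable for one generator [Mu11, 18.3]. It is also decidable whether a finitely generated *separating* subalgebra of a free algebra is free [CM], and whether two rational polyhedra differ by a *single* element of $\mathrm{GL}_n(\mathbb Z)\ltimes\mathbb Z^n$ [Mu19]. The general problem is recorded as open in [CM] and, in geometric form, in [Mu19].

### New results

Fix a complete computably enumerable set $\Omega\subseteq\mathbb N$. A *test sequence* for a rational polyhedron $P$ is a computable sequence $(P_i)$ of rational polyhedra such that

- if $i\in\Omega$, then $P_i\cong_{\mathbb Z}P$;
- if $i\notin\Omega$, then $P_i$ is not even homeomorphic to $P$.

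**Theorem A.** *Some rational polyhedron $P\subseteq[0,1]^4$ has a test sequence contained in $[0,1]^4$. There is also a rational polyhedron that is a closed 4-manifold and has a test sequence of closed 4-manifolds.*

**Theorem B.** *Every rational polyhedron of dimension at least five has a test sequence.*

**Corollary C.**

1. *The isomorphism problem for finitely presented MV-algebras is $\Sigma^0_1$-complete. This already holds for four generators, with one of the two algebras fixed.*
2. *Let $A$ be any finitely presented MV-algebra whose maximal spectrum has dimension at least five, for instance the free algebra on $n\ge5$ generators. No algorithm decides whether a finite presentation presents $A$.*
3. *It is undecidable whether a finitely presented MV-algebra is free. It is also undecidable whether a finite list of terms generates a free subalgebra of a free MV-algebra.*

The last assertion answers a question of Cabrer and Mundici [CM, Problem 4.10(a)]. By Mundici's equivalence [Mu86], the corollary also holds for unital abelian ℓ-groups. The dimensions four and five are those in the theorems of Markov and Novikov. We do not settle the isomorphism problem for two or three generators.

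### Method

We cut out a thin tube that spells a word in a group with unsolvable word problem. All the tubes have identical arithmetic, and a homotopy between their cores can be converted into an ambient $\mathbb Z$-homeomorphism (§3). This gives Theorem A. For Theorem B the construction must fit, suitably knotted, inside an arbitrarily small cube. That is achieved by an embedding theorem for hypersurfaces at an irrational level (§6).

## 2. Preliminaries

We use the sup norm. A *$\mathbb Z$-embedding* is a $\mathbb Z$-homeomorphism onto its image. A *$\mathbb Z$-function* is a real-valued $\mathbb Z$-map, and a *$\mathbb Z$-path* is a $\mathbb Z$-map on a compact rational interval. A map on an unbounded set is a $\mathbb Z$-map if its restrictions to rational polyhedra are. Being a $\mathbb Z$-map is a local property, preserved by composition, sums, maxima and minima. We use basic PL topology [RS] freely.

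Let $\operatorname{den}(v)$ be the least common denominator of the coordinates of a rational point $v$. A rational simplex is *regular* if the vectors $\operatorname{den}(v)(v,1)$, for $v$ a vertex, are part of a basis of the integer lattice. The following facts are standard [Mu11, Chapters 2–3].

**(F1)** Every rational triangulation has computable regular subdivisions of arbitrarily small mesh.

**(F2)** A function affine on each simplex of a regular triangulation is a $\mathbb Z$-function exactly when its value at each vertex $v$ lies in $\operatorname{den}(v)^{-1}\mathbb Z$. Hence an isomorphism of regular complexes that preserves vertex denominators is a $\mathbb Z$-homeomorphism.

**(F3)** A finite simplicial complex with positive integer vertex weights $m_v$ is realized as a regular complex with these denominators by placing $v$ at $e_v/m_v$. In particular, every rational polyhedron is effectively $\mathbb Z$-homeomorphic to one in a unit cube.

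**Gluing.** Let $A\subseteq P$ and $Q$ be rational polyhedra, and let $g:A\to Q$ be a $\mathbb Z$-embedding. By (F1) and (F2), $g$ and $g^{-1}$ extend to $\mathbb Z$-maps $G$ on $P$ and $G'$ on $Q$, with values in the ambient spaces. There is also a $\mathbb Z$-function $a$ on $P$ with zero set $A$. The $\mathbb Z$-embeddings
$$x\mapsto(x,G(x),a(x)),\qquad y\mapsto(G'(y),y,0)$$
realize $P\cup_gQ$ effectively as a rational polyhedron. A map out of it is a $\mathbb Z$-map exactly when it is one on both pieces.

**Shears.** Let $0\ne e\in\mathbb Z^n$, and let $\pi:\mathbb R^n\to\mathbb R^{n-1}$ be an integer linear map with kernel $\mathbb Re$. For continuous $\theta$, the *shear* $y\mapsto y+\theta(\pi y)e$ is a homeomorphism, whose inverse is the shear by $-\theta$. If $\theta$ is a $\mathbb Z$-function, the shear is a $\mathbb Z$-homeomorphism.

**Lemma 2.1.** *Let $X$ be a rational box, $\varphi:X\to\mathbb R$ continuous, $C$ a neighbourhood of $\operatorname{supp}\varphi$ in $X$, and $\eta>0$. Let $Y\subseteq X$ be compact and contain no rational point of denominator at most $1/\eta$. Then some $\mathbb Z$-function $\psi$ on $X$ satisfies $|\psi-\varphi|<2\eta$ on $Y$, vanishes outside $C$, and vanishes at every corner of $X$ where $\varphi$ does.*

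*Proof.* Only finitely many points of $X$ have denominator at most $1/\eta$. Take a regular triangulation so fine that no simplex meeting $Y$ contains one of them, every simplex meeting $\operatorname{supp}\varphi$ lies in $C$, and $\varphi$ oscillates by less than $\eta$ on each simplex. At each vertex put $\psi(v)=\lfloor\operatorname{den}(v)\varphi(v)\rfloor/\operatorname{den}(v)$, and interpolate. ∎

The construction is effective for rational PL data.

Call a compact rational interval $J$ *$r$-fine* if it contains no rational of denominator at most $10/r$. Every sufficiently small rational interval around an irrational number is $r$-fine. By the lemma, every continuous path on an $r$-fine interval is within $r/5$ of a $\mathbb Z$-path, which vanishes on $\partial J$ if the given path does.

In the reductions below, rational polyhedra, $\mathbb Z$-maps and group elements that do not depend on the input $i$ are fixed finite data. We only need them to exist.

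## 3. Moving a tube

A homeomorphism of $\mathbb R^d\times J$ is *level-preserving* if it has the form $h(x,s)=(h_s(x),s)$. Throughout, $d\ge2$.

**Lemma 3.1.** *Let $r>0$, and suppose there is a $\mathbb Z$-function $\varepsilon:J\to[r,2r]$. Let $\gamma,\gamma':J\to\mathbb R^d$ be $\mathbb Z$-paths with $\|\gamma-\gamma'\|\le r$. Then there is a level-preserving $\mathbb Z$-homeomorphism $h$ of $\mathbb R^d\times J$ such that*

1. *$h_s(\gamma(s)+y)=\gamma'(s)+y$ whenever $\|y\|\le r$;*
2. *$h_s(x)=x$ whenever $\|x-\gamma(s)\|\ge11r$;*
3. *$h_s$ is the identity whenever $\gamma(s)=\gamma'(s)$.*

*Proof.* Suppose first that $\gamma=0$ and $\gamma'=ve_1$, so that $|v|\le r\le\varepsilon$. We suppress the argument $s$. Put
$$m(x)=\max_{k\ge2}|x_k|,\qquad \beta(x)=\max\bigl(0,\min(\varepsilon,2\varepsilon-m(x))\bigr).$$
Define two shears, both level-preserving $\mathbb Z$-homeomorphisms:
$$\sigma(x)=x+\max\bigl(-\beta(x),\min(v,\beta(x))\bigr)e_1,$$
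$$\tau(x)=x+3\max\bigl(0,\min(\varepsilon,3\varepsilon-|x_1|)\bigr)e_2.$$
Let $h=\tau^{-1}\sigma^{-1}\tau\sigma$.

If $\|x\|\le\varepsilon$, then $\sigma$ adds $ve_1$ and $\tau$ adds $3\varepsilon e_2$. The resulting point has $m\ge2\varepsilon$, so $\sigma^{-1}$ fixes it. Thus $h(x)=x+ve_1$.

If $|x_1|\ge4\varepsilon$, then $\tau$ fixes $x$ and $\sigma(x)$. If $m(x)\ge5\varepsilon$, then $\sigma$ fixes $x$ and $\tau(x)$. In both cases $h(x)=x$, so $h$ fixes all points with $\|x\|\ge10r$. If $v=0$, then $\sigma$ and $h$ are the identity.

In general, change $\gamma$ to $\gamma'$ one coordinate at a time. At each step, conjugate the special case by translation along the current path. All intermediate paths are $\mathbb Z$-paths within $r$ of $\gamma$. ∎

**Lemma 3.2.** *Let $J$ be $r$-fine. Let $\gamma_t:J\to\mathbb R^d$, $0\le t\le1$, be a continuous homotopy of paths vanishing on $\partial J$, where $\gamma_0$ and $\gamma_1$ are $\mathbb Z$-paths. Then there is a level-preserving $\mathbb Z$-homeomorphism $h$, equal to the identity over $\partial J$, such that*
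$$h_s(\gamma_0(s)+y)=\gamma_1(s)+y\qquad(\|y\|\le r),$$
*and $h_s(x)=x$ unless $\|x-\gamma_t(s)\|<12r$ for some $t$.*

*Proof.* Approximating the constant $3r/2$ gives a $\mathbb Z$-function $\varepsilon:J\to[r,2r]$. Subdivide the homotopy so that consecutive paths are within $r/5$. Replace each intermediate path by a $\mathbb Z$-path within $r/5$ that vanishes on $\partial J$. Apply Lemma 3.1 to consecutive paths and compose. ∎

## 4. A group

The next lemma is a variant of Gordon's proof of the Adian–Rabin theorem (see [Mi]). As in Novikov's theorem, we then pass to a universal central extension.

**Lemma 4.1.** *There are a finitely presented group $\Pi$ with $H_1(\Pi)=H_2(\Pi)=0$, an element $c$ normally generating $\Pi$, and a computable sequence of words $w_i$, such that*
$$i\in\Omega\ \Rightarrow\ w_i=1\text{ in }\Pi,\qquad i\notin\Omega\ \Rightarrow\ \Pi/\langle\!\langle cw_i\rangle\!\rangle\ne1.$$

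*Proof.* By the Novikov–Boone theorem, there are a finitely presented group $G$ and computable words $u_i$ with $u_i=1$ exactly when $i\in\Omega$. Let $g_1,\dots,g_p$ generate $G$, with $g_1\ne1$. Put $L=G*\langle b\rangle$, $m=p+4$, and
$$h_1=h_2=b,\quad h_3=[g_1,b],\quad h_{3+k}=g_kb\ \ (1\le k\le p),\quad h_m=[u_i,b].$$
In $L*\langle a\rangle$ and in the free group $\langle y,z\rangle$, respectively, define
$$U_0=bab^{-1},\qquad U_k=a^kh_ka^{-k}\quad(1\le k\le m),$$
$$V_0=zyz^{-1},\qquad V_1=yzy^{-1},\qquad V_k=z^kyz^{-k}\quad(2\le k\le m).$$

Let $\Pi_0$ be the quotient of $L*\langle a\rangle*\langle y,z\rangle$ by the relations $U_k=V_k$ for $k<m$. It does not depend on $i$. Killing $y$ kills $a$ by relation $0$, then $b$ by relation $2$, then $z$ by relation $1$, and then all the $g_k$. So $y$ normally generates $\Pi_0$. By relation $3$ it is a commutator, so $\Pi_0$ is perfect. Put $c=V_m^{-1}$ and $w_i=U_m$.

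Suppose $i\notin\Omega$. Then all the $h_k$ have infinite order. Consider a nonempty product of nonzero powers of the $U_k$, with adjacent indices distinct. After adjacent powers of $a$ are merged, it is a nonempty reduced word in $L*\langle a\rangle$. So $U_0,\dots,U_m$ freely generate a subgroup. The same argument applies to $V_0,\dots,V_m$. Thus $\Pi_0/\langle\!\langle cw_i\rangle\!\rangle$ is an amalgamated free product of $L*\langle a\rangle$ and $\langle y,z\rangle$, and is nontrivial.

Let $\Pi$ be the universal central extension of $\Pi_0$. It has $H_1=H_2=0$ [Mil, §5]. It is finitely presented, because the kernel $H_2(\Pi_0)$ is a finitely generated abelian group. Interpret $c$ and $w_i$ in $\Pi$ using fixed lifts of the generators.

If $i\in\Omega$, the lift of $u_i$ is central, so $w_i=1$. If $i\notin\Omega$, then $\Pi/\langle\!\langle cw_i\rangle\!\rangle$ maps onto the amalgam above. Finally, $\Pi/\langle\!\langle c\rangle\!\rangle$ is perfect and is an image of the central kernel, so it is trivial. ∎

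Fix $\Pi$, $c$ and $(w_i)$ from now on.

## 5. Dimension four

### A polyhedron with one relator at each of several times

The group $\Pi$ has a finite presentation $\langle x_1,\dots,x_p\mid\rho_1,\dots,\rho_m\rangle$ in which each relator is a product of generators with strictly increasing indices. To obtain one, first add a formal inverse $\bar y$ of each generator $y$, with relator $y\bar y$, and write the other relators as positive words. For each occurrence of a letter $y$ in those words, introduce a new generator $z$ with relator $\bar yz$, and replace that occurrence by $z$. Number the new generators last, in order of occurrence.

Let $K_0\subset\mathbb R^2\times\{0\}\subset\mathbb R^3$ be a rational rectangle with $p$ square holes in a row, containing the base point $0$ below the row. Identify the $x_k$ with the standard free generators of $\pi_1(K_0)$. Each $\rho_k$ is freely homotopic to a simple closed rational polygon, which encloses the relevant holes and passes below the others. Let $\Delta_k$ be the cone over this polygon from a rational point above the plane. It is a disc meeting $K_0$ exactly in its boundary.

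Choose disjoint closed rational intervals $I_k\subset(0,1)$, with midpoints $t_k$, and put
$$K=(K_0\times[0,1])\cup\bigcup_k(\Delta_k\times I_k)\subset\mathbb R^3\times\mathbb R.$$
We call the last coordinate *time*. Let $\Lambda\ni0$ be a rational graph onto which $K_0$ collapses. Then $K$ collapses onto the two-dimensional polyhedron
$$K'=(\Lambda\times[0,1])\cup\bigcup_k\bigl((K_0\cup\Delta_k)\times\{t_k\}\bigr).\tag{1}$$
By van Kampen's theorem, $\pi_1(K)=\pi_1(K')=\Pi$.

A *section* is a continuous path $[0,1]\to\mathbb R^3$ that vanishes at both ends and whose graph lies in $K$. Every based loop in $K_0$ is a section.

**Lemma 5.1.** *Based loops in $K_0$ that represent the same element of $\Pi$ are homotopic through sections.*

*Proof.* They are joined by a finite chain of loops in $K_0$ in which consecutive loops are homotopic in some $K_0\cup\Delta_k$. Reparametrize two such loops, by homotopies in $K_0$, so that they vanish outside $I_k$. Then perform the homotopy in $K_0\cup\Delta_k$ over $I_k$. ∎

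### Proof of Theorem A

Let $R$ be the rectangle $\{(0,0,-u,s):0\le u\le1,\ -1\le s\le2\}$. It meets $K$ in $\{0\}\times[0,1]$, and $K\cup R$ collapses onto $K$. Let $W\subset\mathbb R^4$ be a rational regular neighbourhood of $K\cup R$, so that $\pi_1(W)=\Pi$. Choose a positive rational $r<1/20$ such that the $20r$-neighbourhood of $K\cup R$ lies in $\operatorname{int}W$. Put
$$D=[-r,r]^3,\qquad T_0=\partial R+[-r,r]^4\cong S^1\times D^3.$$
Over the time interval $[0,1]$, the set $T_0$ consists of $D\times[0,1]$ and a parallel return tube at distance greater than $13r$ from $K$.

Now shrink $\mathbb R^3$ by a rational factor, rescaling $r$ and $D$ with it. Then apply a rational affine change of time. We may arrange that
$$W\subset[-\tfrac14,\tfrac14]^3\times[\tfrac14,\tfrac34]$$
and that the old interval $[0,1]$ becomes an $r$-fine interval $J$. These changes only serve to define our fixed polyhedra, whose names we keep. The $\mathbb Z$-homeomorphism $(x,s)\mapsto(x+(s,s,s),s)$ sends $W$ into $[0,1]^4$, so it suffices to work inside $W$.

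Let $\gamma:J\to\mathbb R^3$ be a $\mathbb Z$-path that vanishes on $\partial J$ and is within $r/5$ of a based loop in $K_0$. Let $[\gamma]\in\Pi$ be the class of that loop. Define a $\mathbb Z$-embedding $b_\gamma:T_0\to\operatorname{int}W$ by $(x,s)\mapsto(x+\gamma(s),s)$ on $D\times J$, and by the identity elsewhere. Put
$$P_\gamma=W\setminus\operatorname{int}b_\gamma(T_0).$$
Fix $\gamma_*$ with $[\gamma_*]=c$. By Lemma 2.1 we can compute paths $\gamma_i$ with $[\gamma_i]=cw_i$. Set $P=P_{\gamma_*}$ and $P_i=P_{\gamma_i}$.

*Suppose $i\in\Omega$.* By Lemma 5.1, $\gamma_*$ and $\gamma_i$ are homotopic, relative to $\partial J$, through paths within $r/5$ of sections. Apply Lemma 3.2, and extend by the identity outside $\mathbb R^3\times J$. The resulting $\mathbb Z$-homeomorphism $h$ is supported in $W$ and fixes the return tube. Thus
$$h\circ b_{\gamma_*}=b_{\gamma_i},\qquad h|_{\partial W}=\mathrm{id},\tag{2}$$
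and $P_i\cong_{\mathbb Z}P$.

*Suppose $i\notin\Omega$.* For a compact connected manifold $X$, let $\nu(X)$ be the number of boundary components whose fundamental group normally generates $\pi_1(X)$. This is a topological invariant. By van Kampen's theorem, the inclusion $P_\gamma\subset W$ is an isomorphism on $\pi_1$. The boundary of $P_\gamma$ consists of $\partial W$ and a copy of $S^1\times S^2$, whose generator represents $[\gamma]$ up to conjugacy. Lemma 4.1 gives $\nu(P)=\nu(W)+1$ and $\nu(P_i)=\nu(W)$. So $P_i$ is not homeomorphic to $P$.

For the closed case, extend a regular triangulation of $\partial T_0\cong S^1\times S^2$ to a triangulation of $D^2\times S^2$. Weight the old vertices by their denominators and the new vertices by $1$. By (F2) and (F3), we obtain a rational polyhedron $Y\cong D^2\times S^2$ with $\partial Y\cong_{\mathbb Z}\partial T_0$. Form a closed 4-manifold $M_\gamma$ from $P_\gamma$ by gluing a second copy of $W$ along $\partial W$, and gluing $Y$ along $b_\gamma|_{\partial T_0}$.

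If $i\in\Omega$, then (2) gives $M_{\gamma_i}\cong_{\mathbb Z}M_{\gamma_*}$. Since $W$ has a connected two-dimensional spine, general position shows that $\partial W$ is connected and that $\pi_1(\partial W)\to\pi_1(W)$ is onto. Hence the double of $W$ has fundamental group $\Pi$, and
$$\pi_1(M_\gamma)=\Pi/\langle\!\langle[\gamma]\rangle\!\rangle.$$
So $M_{\gamma_*}$ is simply connected, whereas $M_{\gamma_i}$ is not for $i\notin\Omega$. ∎

## 6. An embedding theorem

The next theorem says that a flat hypersurface at an irrational level, together with a thin collar, can be bent and shrunk by $\mathbb Z$-embeddings as freely as by regular homotopy. The source of this flexibility is the density of $\mathbb Z+\alpha\mathbb Z$ for irrational $\alpha$.

A *domain* in $\mathbb R^d$ is a connected rational polyhedron that is a PL $d$-manifold.

**Theorem 6.1.** *Let $n=d+1\ge3$, and let $F\subset\mathbb R^d$ be a domain. Let $j:O\to\mathbb R^n$ be a smooth embedding of an open neighbourhood of $F$, regularly homotopic to the standard inclusion. Let $U\supset j(F)$ be open, and let $\alpha$ be irrational. Then there are a rational interval $J\ni\alpha$ and a $\mathbb Z$-embedding $f:F\times J\to U$ such that*

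1. *$f$ extends to a topological embedding of a neighbourhood of $F\times J$ in $\mathbb R^n$;*
2. *some homeomorphism $\Theta$ of $\mathbb R^n$ satisfies $f(x,\alpha)=\Theta(j(x))$ for all $x\in F$.*

*Proof.* Choose a domain $F_0\subset O$ containing $F$ in its interior.

**Step 1: decomposition into local shears.** We claim that there are continuous maps $j_0,\dots,j_m:F_0\to\mathbb R^n$, with $j_0(x)=(x,\alpha)$ and $j_m=j$, such that
$$j_k=j_{k-1}+\rho_ke_k.$$
Here $e_k$ is a nonzero integer vector, and $\rho_k$ is a function with compact support in a relatively open set $U_k\subseteq F_0$. Moreover, $\pi_k\circ j_{k-1}$ is injective on $\overline{U_k}$, where $\pi_k:\mathbb R^n\to\mathbb R^d$ is an integer linear map with kernel $\mathbb Re_k$.

Take a regular homotopy $j^t$ from $j_0$ to $j$, and fix $t_0$. At each point of $F_0$, choose $n$ independent integer vectors, each transverse to the tangent hyperplane of $j^{t_0}$. On a small closed ball around the point, $j^{t_0}$ followed by projection along any one of these vectors is an embedding. This persists under $C^1$-small perturbations.

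Cover $F_0$ by the interiors of finitely many such balls, and take a smooth partition of unity. For $t,t'$ near $t_0$, use it and the chosen bases to write $j^{t'}-j^t$ on $F_0$ as a finite sum of terms $\rho e$, each supported in one ball. All partial sums are $C^1$-small, so adding the terms one at a time gives steps of the required kind. Compactness of $[0,1]$ proves the claim.

Choose relatively open sets $U_k'$ with $\operatorname{supp}\rho_k\subset U_k'$ and $\overline{U_k'}\subset U_k$. By injectivity, the compact set $\pi_kj_{k-1}(\operatorname{supp}\rho_k)$ has a compact neighbourhood $C_k\subset\mathbb R^d$ disjoint from $\pi_kj_{k-1}(\overline{U_k}\setminus U_k')$. Tietze's theorem and a cutoff give a continuous $\varphi_k:\mathbb R^d\to\mathbb R$, supported in $\operatorname{int}C_k$, with
$$\varphi_k\circ\pi_k\circ j_{k-1}=\rho_k\quad\text{on }\overline{U_k}.$$

**Step 2: stability.** Given $\eta>0$, call a tuple $\theta=(\theta_1,\dots,\theta_m)$ of continuous functions *admissible* if each $\theta_k$ vanishes outside $C_k$ and $|\theta_k-\varphi_k|\le\eta$. On $F_0\times[\alpha-\eta,\alpha+\eta]$, let $f_0$ be the inclusion, and define
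$$f_k=\begin{cases}f_{k-1}+(\theta_k\circ\pi_k\circ f_{k-1})\,e_k&\text{over }U_k,\\ f_{k-1}&\text{elsewhere.}\end{cases}$$
For $\theta=\varphi$ we have $f_k(x,\alpha)=j_k(x)$. By induction and uniform continuity,
$$\sup_{x,s}\|f_k(x,s)-j_k(x)\|\longrightarrow0\quad\text{as }\eta\to0,\tag{3}$$
uniformly over admissible $\theta$.

For small $\eta$, therefore, $\pi_kf_{k-1}$ misses $C_k$ over $U_k\setminus U_k'$. So $f_k=f_{k-1}$ off $U_k'$, and $f_k$ is continuous.

Let $\lambda$ be a common Lebesgue number of the covers $\{U_k,F_0\setminus\overline{U_k'}\}$. Over any set of diameter less than $\lambda$, the map $f_m$ is a composite of shears, so it is injective there. For $\|x-x'\|\ge\lambda$, the distance between $j(x)$ and $j(x')$ has a positive lower bound. By (3), we can thus fix $\eta$ so small that $f_m$ is a topological embedding into $U$ for *every* admissible $\theta$.

**Step 3: avoiding finite sets.** Choose domains $F_0\supset F_1\supset\dots\supset F_m=F$, each in the interior of the preceding one. From now on, $J\subset(\alpha-\eta,\alpha+\eta)$ is a rational interval around $\alpha$, which we shrink finitely many times. Call a level-preserving $\mathbb Z$-homeomorphism $g$ of $\mathbb R^d\times J$ *allowed* if it is supported in $\operatorname{int}F_0\times J$ and $g_\alpha$ is isotopic to the identity with support in $\operatorname{int}F_0$.

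*Claim.* For $1\le k\le m$ and finite $E\subset\mathbb R^d$, there is, after shrinking $J$, an allowed $g$ supported in $\operatorname{int}F_{k-1}\times J$ with $g_\alpha(F_k)\cap E=\varnothing$.

We move the points of $E\cap F_k$ out of $F_k$ one at a time, and let $g$ be the inverse of the composite. Join the point to be moved to a point outside $F_k$ by a path in $\operatorname{int}F_{k-1}$ that avoids the current positions of the other points. Take $r>0$ small. Follow the path by a finite chain of points of $(\mathbb Z+\alpha\mathbb Z)^d$, within $r/4$ of the path, starting and ending within $r/4$ of its endpoints, and with consecutive distances less than $r$.

Each point of the chain is the value at $\alpha$ of an integer affine path. There is also an integer affine function $\varepsilon$ with $r<\varepsilon(\alpha)<2r$. On a small $J$, Lemma 3.1 applies to consecutive paths. For small $r$, the composite of the resulting maps, at level $\alpha$, moves our point out of $F_k$ and fixes the other points. Each factor is supported in $Q\times J$ for some cube $Q\subset\operatorname{int}F_{k-1}$, so it is allowed by the Alexander trick. This proves the claim.

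**Step 4: making the shears integral.** We choose $\theta_1,\dots,\theta_m$ successively, together with allowed maps $h^k$, so that $f_k$ is locally a $\mathbb Z$-embedding on
$$R_k=h^k(F_k\times J).$$
Start with $h^0=\mathrm{id}$, and suppose that stage $k-1$ is complete. Take a rational box containing $C_k$ and $\pi_kf_{k-1}(R_{k-1})$ in its interior. Let $E_k$ be its finite set of points of denominator at most $2/\eta$.

Only finitely many points of $R_{k-1}$ at level $\alpha$ are sent into $E_k$ by $\pi_kf_{k-1}$. Indeed, $R_{k-1}$ is a finite union of $n$-simplices on each of which $f_{k-1}$ is an injective integer affine map. On each simplex, the preimage of a point of $E_k$ therefore lies in a rational line. Such a line meets the irrational level $\alpha$ at most once.

Pull these finitely many points back by $h^{k-1}$, apply the claim, and set $h^k=h^{k-1}\circ g$. Then $R_k\subseteq R_{k-1}$. After shrinking $J$, the compact set $Y=\pi_kf_{k-1}(R_k)$ misses $E_k$.

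Lemma 2.1 gives a $\mathbb Z$-function $\psi$ that vanishes outside $C_k$ and satisfies $|\psi-\varphi_k|<\eta$ on $Y$. Put
$$\theta_k=\max\bigl(\varphi_k-\eta,\min(\psi,\varphi_k+\eta)\bigr).$$
This function satisfies the admissibility conditions and equals $\psi$ on $Y$. So, locally on $R_k$, the map $f_k$ is either $f_{k-1}$ or $f_{k-1}$ followed by the shear by $\psi$. This completes the induction.

**Step 5: conclusion.** Put $f=f_m\circ h^m$ on $F\times J$. It is injective by Step 2 and locally a $\mathbb Z$-embedding by Step 4, so it is a $\mathbb Z$-embedding. Shrinking $J$ once more gives (1).

Interpolate linearly from $\varphi$ to $\theta$ through admissible tuples. Then precompose with the isotopy from the identity to $h^m_\alpha\times\mathrm{id}$. This is an isotopy of embeddings of an open neighbourhood of $F\times\{\alpha\}$ in $\mathbb R^n$. On $F\times\{\alpha\}$ it runs from $j$ to $f$. An isotopy of a compact set that extends to an isotopy of a neighbourhood is covered by an ambient isotopy [EK, Corollary 1.2]. This gives (2). ∎

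## 7. Dimension at least five

Let $n=d+1\ge5$. We use two classical theorems.

**Kervaire [Ke, Chapter I].** Let $\Gamma$ be finitely presented, with $H_1(\Gamma)=\mathbb Z$ and $H_2(\Gamma)=0$, and normally generated by $\mu$. Then $\Gamma$ is the group of a smooth knot $S^{n-2}\subset\mathbb R^n$ with meridian $\mu$. (The knot is constructed by surgery on a loop representing $\mu$.)

**Hirsch [Hi].** In positive codimension, the derivative gives a bijection from regular homotopy classes of immersions to homotopy classes of tangent bundle monomorphisms.

Regard the connected two-dimensional polyhedron $K'$ of (1), without rescaling, as a subset of $\mathbb R^4\subseteq\mathbb R^d$. It contains $0$ and has fundamental group $\Pi$.

**Lemma 7.1.** *There are a rational regular neighbourhood $N$ of $K'$ in $\mathbb R^d$ and a rational $r>0$, with the $20r$-neighbourhood of $K'$ inside $\operatorname{int}N$, for which the following holds. Put*
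$$D=[-r,r]^d,\qquad S=\partial D,\qquad F=N\setminus\operatorname{int}D.$$
*There are a smooth embedding $j$ of a neighbourhood of $F$ into $\mathbb R^n$, regularly homotopic to the inclusion, and a homomorphism*
$$\chi:\pi_1(\mathbb R^n\setminus j(S))\to\Pi,$$
*such that $\chi\circ j_*$ is the identity of $\pi_1(F\setminus S)=\Pi$, and $\chi$ sends meridians to conjugates of $c^{\pm1}$.*

*Proof.* The group $\Gamma=\Pi\times\mathbb Z$ has $H_1=\mathbb Z$ and $H_2=0$. It is normally generated by $\mu=(c,1)$. Indeed, killing $\mu$ makes $c$ central, so the image of $\Pi$ is cyclic and perfect, hence trivial; the factor $\mathbb Z$ then dies too.

Take the knot given by Kervaire's theorem, and let $\mathcal K$ be its connected sum with its reversed mirror image. The group of $\mathcal K$ is $\Gamma*_{\langle\mu\rangle}\Gamma$. Abelianize the second factor onto $\langle\mu\rangle$, and then project $\Gamma$ to $\Pi$. This defines a homomorphism $\chi$ that is the identity on the first copy of $\Pi$ and sends $\mu$ to $c$.

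Let $D_0\subset\mathbb R^d$ be a round ball disjoint from $K'$, let $S_0=\partial D_0$, and let $\ell$ be a shortest segment from $K'$ to $S_0$. We first embed a neighbourhood of $L=K'\cup\ell\cup S_0$.

*Near $S_0$* (compare [HM]). The knot $\mathcal K$ bounds a smooth disc in the half-space $\mathbb R^{n+1}_+$, namely the product of the punctured original knot with an interval. The sphere $S_0$ bounds a hemisphere there. Both discs have trivial normal bundle, so there is a diffeomorphism $\Phi$ from a neighbourhood of the hemisphere to a neighbourhood of the other disc, carrying $S_0$ onto $\mathcal K$.

The derivative $S_0\to\mathrm{GL}_{n+1}(\mathbb R)$ of $\Phi$ extends over the hemisphere, so it is null-homotopic. It is block triangular, and is homotopic to the stabilization of the derivative of $\Phi|_{\mathbb R^n}$. Stabilization $\pi_{n-2}\mathrm{GL}_n(\mathbb R)\to\pi_{n-2}\mathrm{GL}_{n+1}(\mathbb R)$ is an isomorphism. Hence $\Phi|_{\mathbb R^d}$ embeds a neighbourhood of $S_0$ in $\mathbb R^n$, with null-homotopic derivative on $S_0$.

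*Near $K'$.* Since $K'$ is two-dimensional, the inclusion of the first copy of $\Pi$ in the knot group is induced by a map from a regular neighbourhood of $K'$ to $\mathbb R^n\setminus\mathcal K$. By Hirsch's theorem, this map is homotopic, in $\mathbb R^n\setminus\mathcal K$, to an immersion with null-homotopic derivative.

Extend the two immersions along $\ell$, which is possible because the space of injective linear maps $\mathbb R^d\to\mathbb R^n$ is connected. As $n\ge5$, general position makes the result injective on $L$ without changing it near $S_0$. It is then an embedding $\iota$ on a small open neighbourhood $V$ that deformation retracts to $L$. Its derivative is null-homotopic on $L$, hence on $V$. By Hirsch's theorem, $\iota$ is regularly homotopic to the inclusion.

Choose $N\subset V$, then $r$, and then a round ball $D'\subset\operatorname{int}D$ centred at $0$. The set $V\cup D_0$ is open and connected. So it has a diffeomorphism $g$, smoothly isotopic to the identity, with $g(D')=D_0$. Put
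$$j=\iota\circ g\quad\text{on }(V\cup D_0)\setminus D'.$$
This is an embedding of a neighbourhood of $F$, regularly homotopic to the inclusion.

The annulus $\iota g(D\setminus\operatorname{int}D')$ exhibits $j(S)$ as a parallel copy of $\mathcal K$, and identifies their groups and meridians. Removing the ball $D_0$ from $V\cup D_0$ does not change the fundamental group, and $g$ is isotopic to the identity. Hence $j_*$ is, up to conjugation, the inclusion of the first copy of $\Pi$. Composing $\chi$ with an inner automorphism finishes the proof. ∎

**Proposition 7.2.** *Let $B\subset\mathbb R^n$ be any rational $n$-cube, with $n\ge5$. There is a computable sequence of rational polyhedra $B_i$, each a connected $n$-manifold with a given $\mathbb Z$-homeomorphism $\partial B_i\cong_{\mathbb Z}\partial B$, such that*

- *if $i\in\Omega$, the boundary identification extends to a $\mathbb Z$-homeomorphism $B_i\cong_{\mathbb Z}B$;*
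- *if $i\notin\Omega$, then $\pi_1(B_i)\ne1$.*

*Proof.* Take the data of Lemma 7.1. After a homothety and a translation, $j(F)\subset\operatorname{int}B$. Theorem 6.1 gives a $\mathbb Z$-embedding $f:F\times J\to\operatorname{int}B$. Shrink $J$ around $\alpha$ until it is $r$-fine. Put
$$\Sigma=\partial(F\times J),\quad A=S\times J,\quad \Sigma_0=\Sigma\setminus A,\quad C=B\setminus\operatorname{int}f(F\times J).$$
Then $C$ is a connected manifold with boundary $\partial B\sqcup f(\Sigma)$.

By Theorem 6.1(1), the band $f(A)$ is a product thickening of $f(S\times\{\alpha\})$ inside a product neighbourhood, so their complements have the same fundamental group. By Theorem 6.1(2), we may therefore regard $\chi$ as a homomorphism on
$$\Gamma'=\pi_1(B\setminus f(A)).$$
It satisfies $\chi f_*=\mathrm{id}_\Pi$ and sends meridians to conjugates of $c^{\pm1}$. Changes of base path are absorbed by composing $\chi$ with an inner automorphism.

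**The construction.** Let $\gamma:J\to\mathbb R^d$ be a $\mathbb Z$-path that vanishes on $\partial J$ and is within $r/5$ of a based loop in $K'$. Let $[\gamma]\in\Pi$ be its class in $N$. Put
$$E_\gamma=\{(x,s)\in N\times J:\|x-\gamma(s)\|\ge r\}.$$
Define a $\mathbb Z$-homeomorphism $b_\gamma:\Sigma\to\partial E_\gamma$ by the identity on $\Sigma_0$ and by $(x,s)\mapsto(x+\gamma(s),s)$ on $A$. Let
$$B_\gamma=C\cup_{b_\gamma f^{-1}}E_\gamma.$$

If $[\gamma]=1$, then $\gamma$ is null-homotopic through paths within $r/5$ of $K'$. Lemma 3.2 gives a $\mathbb Z$-homeomorphism $F\times J\to E_\gamma$ extending $b_\gamma$. Together with the identity on $C$, it gives $B\cong_{\mathbb Z}B_\gamma$ relative to $\partial B$.

**The fundamental group.** The manifold $\Sigma$ is obtained from the connected manifold $\partial(N\times J)$ by removing two balls and attaching the simply connected tube $A$. Hence
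$$\pi_1(\Sigma)=\pi_1(\Sigma_0)*\langle t\rangle,\qquad t=\partial(\lambda\times J).$$
Here $\lambda$ is a proper arc in $F$ from a point $p\in S$ to $\partial N$, and $t$ runs forwards along $\{p\}\times J$. We base the groups at the outer end of $\lambda$, at the initial level, and join this point to $0$ through $\lambda\cup D$.

The inclusion $E_\gamma\subset N\times J$ identifies $\pi_1(E_\gamma)$ with $\Pi$, because the missing tube is contractible and is attached along a simply connected set. Under this identification, $b_\gamma$ sends $t$ to $[\gamma]$, and its effect on $\pi_1(\Sigma_0)$ does not depend on $\gamma$.

Deleting part of the boundary of a manifold does not change its homotopy type. So van Kampen's theorem, applied to $B\setminus f(A)$, shows that $\Gamma'$ is the pushout of
$$\pi_1(C)\longleftarrow\pi_1(\Sigma_0)\longrightarrow\Pi.$$
Applied to $B_\gamma$, it gives the same pushout with one further relation:
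$$\pi_1(B_\gamma)=\Gamma'/\langle\!\langle t^{-1}f_*[\gamma]\rangle\!\rangle,\tag{4}$$
where $t$ now denotes its image in $\pi_1(C)$.

When pushed into the interior of $C$, the loop $t$ bounds a slight enlargement of the disc $f(\lambda\times J)$. This disc crosses the band $f(A)$ in the single arc $f(\{p\}\times J)$. So $t$ is a meridian, and
$$\chi(t)=kc^{\epsilon}k^{-1}$$
for some fixed $k\in\Pi$ and $\epsilon=\pm1$.

Compute $\gamma_i$ with $[\gamma_i]=kw_i^{-\epsilon}k^{-1}$, and put $B_i=B_{\gamma_i}$. If $i\in\Omega$, then $[\gamma_i]=1$, and we are done by the above. In every case,
$$\chi(t^{-1}f_*[\gamma_i])=kc^{-\epsilon}w_i^{-\epsilon}k^{-1}$$
is conjugate to $(cw_i)^{\pm1}$. By (4), $\pi_1(B_i)$ maps onto $\Pi/\langle\!\langle cw_i\rangle\!\rangle$, which is nontrivial for $i\notin\Omega$. ∎

### Proof of Theorem B

Let $P\subset\mathbb R^m$ have dimension $n\ge5$. Let $\mathcal A$ be the affine hull of an $n$-simplex in a rational triangulation of $P$.

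The lattice $\mathbb Z^{m+1}\cap\operatorname{span}(\mathcal A\times\{1\})$ is a direct summand of $\mathbb Z^{m+1}$. It has a basis $l_1,\dots,l_{n+1}$ whose last coordinates are $0,\dots,0,q$, for some integer $q\ge1$. Thus $y\mapsto\sum y_kl_k$ identifies $\mathbb R^n\times\{1/q\}$ with $\mathcal A\times\{1\}$, by integer linear maps in both directions.

For a rational polyhedron $X$, put $X^{(q)}=\{(x/q,1/q):x\in X\}$. A $\mathbb Z$-map $X\to Y$ induces a $\mathbb Z$-map $X^{(q)}\to Y^{(q)}$, since a piece $x\mapsto Mx+b$ becomes $(y,z)\mapsto(My+bz,z)$.

For a suitable small rational cube $B$, we may therefore identify $B^{(q)}$ with a ball in the relative interior of the chosen simplex. Let $P_i$ be obtained from $P$ by replacing this ball with $B_i^{(q)}$, where $B_i$ comes from Proposition 7.2.

If $i\in\Omega$, then $P_i\cong_{\mathbb Z}P$. If $i\notin\Omega$, the fundamental group of the affected component acquires the nontrivial free factor $\pi_1(B_i)$. By Grushko's theorem, the sum over all components of the minimal number of generators of $\pi_1$ strictly increases. So $P_i$ is not homeomorphic to $P$. ∎

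### Proof of Corollary C

Isomorphism of finitely presented MV-algebras is computably enumerable: search for mutually inverse homomorphisms, together with equational proofs of the finitely many identities required. A test sequence for $P$ reduces $\Omega$ to the problem of isomorphism with $\mathcal M(P)$. So Theorems A and B, with (F3), give (1) and (2).

For (3), apply Proposition 7.2 to $B=[0,1]^5$, and place each $B_i$ in a unit cube. If $i\in\Omega$, then $\mathcal M(B_i)$ is free. Otherwise its maximal spectrum is not simply connected, so it is not free.

For the last assertion we use Cabrer's characterization of the finitely generated subalgebras of free MV-algebras [Ca, §4]. A rational polyhedron is the image of some unit cube under a $\mathbb Z$-map if and only if it is connected, contains an integer point, and has a regular triangulation in which the vertex denominators of each maximal simplex have greatest common divisor $1$.

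Each $B_i$ is connected and contains the corners of $B$. It is glued from two rational $5$-manifolds in $\mathbb R^5$, and the vertex denominators of a regular $5$-simplex in $\mathbb R^5$ have greatest common divisor $1$. So $B_i$ satisfies all three conditions.

The image of a unit cube under a tuple of MV-terms is computable. Exhaustive search therefore finds a tuple with image $B_i$. These terms generate a subalgebra isomorphic to $\mathcal M(B_i)$ [Mu11, 3.6], which is free exactly when $i\in\Omega$. ∎

## References

- [AS] M. Abbadini, L. Spada, *Are locally finite MV-algebras a variety?*, J. Pure Appl. Algebra 226 (2022).
- [Ca] L. M. Cabrer, *Simplicial geometry of unital lattice-ordered abelian groups*, Forum Math. 27 (2015), 1309–1344.
- [CM] L. M. Cabrer, D. Mundici, *A Stone–Weierstrass theorem for MV-algebras and unital ℓ-groups*, arXiv:1312.7515.
- [EK] R. D. Edwards, R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971), 63–88.
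- [FHK] S. Friedl, T. Hirsch, M. Kegel, *The unsolvability of the homeomorphism problem*, arXiv:2603.23630.
- [GM] A. M. W. Glass, J. J. Madden, *The word problem versus the isomorphism problem*, J. London Math. Soc. 30 (1984), 53–61.
- [Hi] M. W. Hirsch, *Immersions of manifolds*, Trans. Amer. Math. Soc. 93 (1959), 242–276.
- [HM] J. F. Hughes, P. M. Melvin, *The Smale invariant of a knot*, Comment. Math. Helv. 60 (1985), 615–627.
- [Ke] M. Kervaire, *Les nœuds de dimensions supérieures*, Bull. Soc. Math. France 93 (1965), 225–271.
- [MS] V. Marra, L. Spada, *Duality, projectivity, and unification in Łukasiewicz logic and MV-algebras*, Ann. Pure Appl. Logic 164 (2013), 192–210.
- [Mi] C. F. Miller III, *Decision problems for groups: survey and reflections*, in Algorithms and Classification in Combinatorial Group Theory, Springer, 1992.
- [Mil] J. Milnor, *Introduction to Algebraic K-Theory*, Princeton University Press, 1971.
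- [Mu86] D. Mundici, *Interpretation of AF C\*-algebras in Łukasiewicz sentential calculus*, J. Funct. Anal. 65 (1986), 15–63.
- [Mu11] D. Mundici, *Advanced Łukasiewicz Calculus and MV-algebras*, Trends in Logic 35, Springer, 2011.
- [Mu19] D. Mundici, *Basic geometry of the affine group over $\mathbb Z$*, arXiv:1902.00971.
- [RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
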